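\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,xspace,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\sse}{\subseteq}
\newcommand{\lrp}{$k$-LocVRP\xspace}
\newcommand{\kmf}{$k$ median forest\xspace}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\med}{\mathsf{Med}}
\newcommand{\tree}{\mathsf{Tree}}
\newcommand{\rad}{\mathsf{rad}}

\title{A Simpler Analysis of Depot Location for Capacitated Vehicle Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \lrp, the problem of placing $k$ depots in a metric space and routing capacitated vehicles from them at
minimum total length. G{\o}rtz and Nagarajan gave a $(12+\epsilon)$-approximation algorithm for it, by showing that
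$t$-swap local search has locality gap $3+\frac2t$ for the {\em \kmf} objective
$$\sum_{u\in V} w_u\cdot d(u,S)\quad+\quad \rho\cdot d\big(\mathrm{MST}(V/S)\big).$$
Their analysis of the tree term rests on an exchange theorem for partitions of matroid bases. We replace that analysis
by one elementary lemma: after a swap, each vertex picks its parent edge from either the current forest or the optimal
forest, according to a two-case rule. This recovers the bound $3+\frac2t$ with a self-contained proof. It also loses
less on the tree term, and shows that the same algorithm is a $(9+\epsilon)$-approximation for \lrp.
\end{abstract}

\section{Introduction}\label{sec:intro}
The quality of a set of depots depends on the routes that will later be driven from them. Location routing problems
therefore optimize depots and routes together. This paper concerns one such problem, for which G{\o}rtz and
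Nagarajan~\cite{GN} obtained a constant approximation ratio.

An instance of {\em $k$-location capacitated vehicle routing} (\lrp) has a metric $(V,d)$ on $n$ demand locations, a
capacity $Q$, a demand $q_u\le Q$ at each $u\in V$, and a positive integer $k\le n$. A solution selects $k$ vertices as
depots and stations a vehicle at each. A vehicle may make any number of {\em trips}; a trip starts and ends at the
vehicle's depot and carries at most $Q$ units. As in~\cite{GN}, every vertex must be visited, and deliveries are {\em
unsplit}: a vertex receives its whole demand on one trip. The cost to be minimized is the total length of the trips.

The approach of~\cite{GN} passes through a second problem, called {\em \kmf}. For $S\sse V$, an {\em $S$-forest} is a
spanning forest of $V$ in which each tree contains exactly one vertex of $S$, its root. Let $\tree(S)$ be the minimum
length $d(M)$ of an $S$-forest $M$. This is the length of a minimum spanning tree after contracting $S$, so any edge
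set that connects every vertex to $S$ has length at least $\tree(S)$. Given weights $w_u\ge0$ and a parameter
$\rho\ge 0$, the problem asks for a set $S$ of $k$ {\em centers} that minimizes
$$\Phi(S):=\med(S)+\rho\cdot\tree(S),\qquad\mbox{where}\quad \med(S):=\sum_{u\in V}w_u\cdot d(u,S)$$
and $d(u,S)$ is the distance from $u$ to a nearest vertex of $S$. Fix an integer $t\ge1$. A $k$-set $S$ is a {\em
neighbor} of a $k$-set $F$ if $|F\setminus S|\le t$, and $F$ is a {\em local optimum} (under $t$-swaps) if no neighbor
has a smaller value of $\Phi$.

\subsection{Our Results}
We give short proofs of the two principal theorems of~\cite{GN}. The first appears there with $12$ in place of $9$.

\begin{theorem}\label{th:vrp}
For each fixed $\epsilon>0$, \lrp can be approximated within $9+\epsilon$ in polynomial time.
\end{theorem}

\begin{theorem}[\cite{GN}]\label{th:kmf}
Every local optimum for \kmf under $t$-swaps costs at most $3+\frac2t$ times the optimum. For each fixed $\epsilon>0$,
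the problem can be approximated within $3+\epsilon$ in polynomial time.
\end{theorem}

Both come from a single inequality. The {\em radius} of a rooted tree is the largest distance, in the metric $d$, from
its root to one of its vertices. For a rooted forest $M$, let $\rad(M)$ be the sum of the radii of its trees. The
triangle inequality gives $\rad(M)\le d(M)$.

\begin{theorem}\label{th:ls}
Let $F$ be a local optimum under $t$-swaps. Then for every $k$-set $F^*$ and every $F^*$-forest $M^*$,
\begin{equation}\label{eq:main}
\Phi(F)\ \le\ B:=\Big(3+\frac2t\Big)\med(F^*)+\rho\Big(1+\frac1t\Big)\big(d(M^*)+\rad(M^*)\big).
\end{equation}
For fixed $t$, a $k$-set $F$ that satisfies~\eqref{eq:main} for all $F^*$ and $M^*$ can be found in polynomial time.
\end{theorem}

If $M^*$ is a minimum $F^*$-forest, then $B\le(3+\frac2t)\med(F^*)+(2+\frac2t)\rho\,\tree(F^*)\le(3+\frac2t)\Phi(F^*)$,
which gives Theorem~\ref{th:kmf}. In Section~\ref{sec:redn} we obtain Theorem~\ref{th:vrp} by building $M^*$ from the
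optimal routes instead. Theorem~\ref{th:ls} is proved in Section~\ref{sec:kmf}.

The difficulty in Theorem~\ref{th:kmf} is that the test swaps are dictated by the median term, and the tree term must
be controlled under those same swaps. In~\cite{GN} this is done by extending the current and optimal forests to
spanning trees of an auxiliary graph, and pairing parts of the two trees by a matroid exchange theorem. The pairing
yields two classes of current edges, which are bounded separately, and connectivity after a swap is restored by an
argument about minimal isolated unions of components. Besides the exchange theorem, this takes a key lemma and six
claims.

Here all of this is replaced by Lemma~\ref{lem:tree}. One idea is kept from~\cite[Lemma~13]{GN}: the vertices in the
tree of a dropped center buy their parent edges in the optimal forest, and a stranded optimal center is joined to a
nearest open center. What is new is that {\em a vertex which buys its optimal parent edge gives up its current one}, and
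that an optimal tree containing no current center is bought as a whole when its root is opened. Edges are thus paired by
their lower endpoints, and no exchange theorem is needed. The remaining ingredients are known results, which~\cite{GN}
uses by citation. We include their proofs, so that the argument depends on no outside result.

\subsection{Related Work}
The closest work is~\cite{GN}, from which we take both the algorithm and the plan of reducing to \kmf. Our comparisons
refer to its arXiv version; the journal version states the same ratios. We know of no other proof of
Theorem~\ref{th:kmf}, and of no earlier ratio below $12$ for \lrp. That paper also has an LP-based $16$-approximation
for a variant of \kmf with two different metrics, later improved to $8$ by Swamy~\cite{Swamy}. We do not treat this
variant.

For vehicle routing with fixed depots, the lower bound in terms of depot distances goes back to Haimovich and Rinnooy
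Kan~\cite{HK85}, and multiple depots were studied by Li and Simchi-Levi~\cite{LS90}. Harks, K\"onig and
Matuschke~\cite{HKM} considered depots that have opening costs and no limit on their number. Their ratio of $4.38$ was
lowered to $4.169$ by Zhao, Xiao and Wang~\cite{ZXW}. The tree splitting in Section~\ref{sec:redn} follows~\cite{HKM}.

For $k$-median, the locality gap $3+\frac2t$ is due to Arya et al.~\cite{Arya}. Our test swaps, apart from an added
trivial swap, and our bound on the median term are those of Gupta and Tangwongsan~\cite{GT08}. Better ratios for
$k$-median itself are now known by much more involved methods, see e.g.~\cite{CGLSS,Buhai}; we do not use them.

\section{Reducing \lrp to \kmf}\label{sec:redn}
This section derives Theorem~\ref{th:vrp} from Theorem~\ref{th:ls}. Given an instance of \lrp, set $w_u=2q_u/Q$ and
$\rho=1$. Let $\opt$ be the cost of an optimal solution and $F^*$ its set of depots. The first two bounds below are the
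standard ones~\cite{HK85,LS90,HKM}.

\begin{lemma}\label{lem:lower}
We have $\med(F^*)\le\opt$, and some $F^*$-forest $M^*$ has $d(M^*)\le\opt$ and $\rad(M^*)\le\opt/2$.
\end{lemma}
\begin{proof}
A trip that visits $u$ has length at least $2d(u,F^*)$. If it delivers $x_u$ units to each vertex $u$, then
$\sum_u x_u\le Q$, so its length is at least $\frac2Q\sum_u x_u\, d(u,F^*)$. Summing over the trips gives the first
bound.

The trips from a depot $o$ form a closed walk, of length $L_o$ say. Assign each vertex outside $F^*$ to one depot whose
walk visits it. Shortcut the walk of $o$ to a path that starts at $o$ and runs through the vertices assigned to $o$.
This path has length at most $L_o$, and its vertices are within distance $L_o/2$ of $o$ because the walk is closed.
These paths form $M^*$.
\end{proof}

\begin{lemma}[\cite{HKM}]\label{lem:upper}
For any set $S$ of depots, trips of total length at most $2\Phi(S)$ that serve all demands can be computed in
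polynomial time.
\end{lemma}
\begin{proof}
Take a minimum $S$-forest. Using copies of vertices joined by edges of length zero, arrange that every node has at most
two children and that each demand $q_u$ sits at a leaf of its own. While some rooted subtree holds demand more than
$Q/2$, cut off a minimal such subtree $T$. It holds at most $Q$, since it is either a leaf or its demand lies in at most
two child subtrees holding at most $Q/2$ each. Let $v$ be a node of $T$ closest to $S$. Serve $T$ by one trip that goes
to $v$ from its nearest depot, walks around $T$, and returns. Its length is
$$2d(T)+2d(v,S)\ \le\ 2d(T)+\frac4Q\sum_{u}q_u\, d(u,S),$$
where the sum is over the demands in $T$. When no such subtree is left, serve each remaining tree $T$ from its root by
a trip of length $2d(T)$. The total is at most $2\,\tree(S)+2\,\med(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vrp}]
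Compute $F$ by Theorem~\ref{th:ls} with $t=\lceil7/\epsilon\rceil$, and route from $F$ by Lemma~\ref{lem:upper}.
By~\eqref{eq:main} and Lemma~\ref{lem:lower}, the cost is at most
$$2\Phi(F)\ \le\ 2\Big[\Big(3+\frac2t\Big)+\frac32\Big(1+\frac1t\Big)\Big]\opt\ =\ \Big(9+\frac7t\Big)\opt,$$
which is at most $(9+\epsilon)\opt$.
\end{proof}

The same ratio holds for split deliveries, since the proof of Lemma~\ref{lem:lower} allows them. A demand above $Q$ is
then first reduced by direct trips with full loads, each of which costs exactly that load's share of $\med(F)$.

\section{Multi-swap local search for \kmf}\label{sec:kmf}
We now prove Theorem~\ref{th:ls}. Let $F$ and $F^*$ be arbitrary $k$-sets, possibly overlapping, and let $M^*$ be an
$F^*$-forest. Local optimality is used only at the end.

A {\em swap} is a pair $(D,A)$ with $D\sse F$, $A\sse F^*$ and $|A|\le|D|\le t$. It {\em drops} $D$ and {\em adds} $A$.
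Its {\em outcome} $S$ is the set $(F\setminus D)\cup A$, with vertices of $D$ put back if necessary to reach size $k$.
Thus $S$ is a neighbor of $F$.

\paragraph{The test swaps.} Following~\cite{GT08}, map each $o\in F^*$ to a nearest center $\eta(o)\in F$, and put
$A_c=\eta^{-1}(c)$ for $c\in\eta(F^*)$. The set $F\setminus\eta(F^*)$ has $k-|\eta(F^*)|=\sum_c(|A_c|-1)$ elements, so
we can partition it into sets $I_c$ with $|I_c|=|A_c|-1$. For each $c\in\eta(F^*)$ take the following swaps, with
multipliers $\alpha$.
\begin{itemize}
\item If $|A_c|\le t$, take $(I_c\cup\{c\},A_c)$ with $\alpha=1$.
\item If $|A_c|>t$, take $(\{f\},\{o\})$ with $\alpha=1/|I_c|$ for all $f\in I_c$ and $o\in A_c$. Also take the trivial
swap $(\{c\},\emptyset)$, whose outcome is $F$, with $\alpha=1$.
\end{itemize}
The {\em extent} of an event is the sum of the multipliers of the test swaps in which it occurs. Sums written
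$\sum\alpha\cdot(\cdots)$ range over the test swaps, with $S$ denoting the outcome.

\begin{claim}\label{cl:swaps}
Each $o\in F^*$ is added to extent $1$, and each $f\in F$ is dropped to an extent in $[1,1+\frac1t]$. Every test swap
satisfies $d(o,S)\le d(o,F)$ for all $o\in F^*$.
\end{claim}
\begin{proof}
All these extents equal $1$, except that when $|A_c|>t$ a center in $I_c$ is dropped to extent
$|A_c|/|I_c|=1+1/|I_c|\le1+\frac1t$. A swap that drops $\eta(o)$ either adds $o$ or is trivial, so $S$ always contains
$o$ or $\eta(o)$.
\end{proof}

\begin{lemma}[\cite{GT08}]\label{lem:med}
$\sum\alpha\cdot\big(\med(S)-\med(F)\big)\le(3+\frac2t)\,\med(F^*)-\med(F)$.
\end{lemma}
\begin{proof}
Fix $u\in V$, with nearest centers $f\in F$ and $o\in F^*$. A swap that adds $o$ has $d(u,S)\le d(u,o)$, and a swap that
does not drop $f$ has $d(u,S)\le d(u,f)$. The remaining swaps drop $f$, and for them Claim~\ref{cl:swaps} gives
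$$d(u,S)\le d(u,o)+d(o,S)\le d(u,o)+d(o,f)\le 2d(u,o)+d(u,f).$$
Hence $\sum\alpha\cdot\big(d(u,S)-d(u,f)\big)\le d(u,o)-d(u,f)+(1+\frac1t)\cdot2d(u,o)$. Multiply by $w_u$ and sum
over $u$.
\end{proof}

\paragraph{The tree term.} Let $M$ be a minimum $F$-forest, and let $r(v)\in F$ be the root of the tree of $M$ that
contains $v$. Call a tree of $M^*$ {\em occupied} if it contains a vertex of $F$, and {\em vacant} otherwise.

Let $a_v$ and $b_v$ be the lengths of the edges from $v$ to its parents in $M$ and $M^*$, respectively. At roots these
numbers are $0$, except that the root $o$ of an occupied tree gets $b_o:=d(o,F)$. This is at most the radius of that
tree, so
\begin{equation}\label{eq:ab}
\sum_{v\in V} a_v=\tree(F)\qquad\mbox{and}\qquad\sum_{v\in V} b_v\le d(M^*)+\rad(M^*).
\end{equation}
Say that a vertex $v$ {\em switches} in the swap $(D,A)$ if
\begin{enumerate}
\item[(i)] $v$ lies in an occupied tree and $r(v)\in D$, or
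\item[(ii)] $v$ lies in a vacant tree whose root is in $A$.
\end{enumerate}

\begin{lemma}\label{lem:tree}
Every test swap satisfies $\displaystyle\tree(S)-\tree(F)\le\sum_{v\ \mathrm{switches}}(b_v-a_v)$.
\end{lemma}
\begin{proof}
Let each non-switching vertex point to its parent in $M$. If it has none, then it is in $F$, hence in an occupied tree,
and by (i) it lies in $F\setminus D\sse S$; it gets no pointer. Let each switching vertex point to its parent in $M^*$
or, if it is a root $o$ of $M^*$, to a nearest vertex of $S$. In the last case $d(o,S)\le b_o$, by Claim~\ref{cl:swaps}
under (i) and because $o\in A\sse S$ under (ii). So the pointers have total length at most
$\tree(F)+\sum_{v\ \mathrm{switches}}(b_v-a_v)$, and it suffices to show that they lead every vertex to $S$.

Suppose a walk along the pointers avoids $S$ forever. Since $M$ and $M^*$ are acyclic, it visits both switching and
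non-switching vertices infinitely often. Consider a step from a switching vertex $u$ to a non-switching vertex $v$, and
let $x$ be the next switching vertex. The vertices $u$ and $v$ lie in one tree of $M^*$. This tree is occupied, because a
vacant tree switches entirely or not at all. Hence $r(v)\notin D$. From $v$ to $x$ the walk follows $M$, so
$r(x)=r(v)\notin D$, and $x$ must switch by rule (ii). But then its whole tree in $M^*$ switches, and the walk climbs to
the root of that tree, which is in $A\sse S$. This is a contradiction.
\end{proof}

By Claim~\ref{cl:swaps}, every vertex switches to an extent in $[1,1+\frac1t]$. Since $a_v,b_v\ge0$,
Lemma~\ref{lem:tree} and~\eqref{eq:ab} give
$$\sum\alpha\cdot\big(\tree(S)-\tree(F)\big)\ \le\ \Big(1+\frac1t\Big)\big(d(M^*)+\rad(M^*)\big)-\tree(F).$$
Multiplying by $\rho$ and adding Lemma~\ref{lem:med}, we get
\begin{equation}\label{eq:total}
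\sum\alpha\cdot\big(\Phi(S)-\Phi(F)\big)\ \le\ B-\Phi(F).
\end{equation}
At a local optimum the left side is nonnegative, which proves~\eqref{eq:main}.

\paragraph{Running time.} The rest of Theorem~\ref{th:ls} is the usual averaging argument (cf.~\cite{Arya}). Start from
any $k$-set $F_0$, and repeatedly move from the current set $F$ to a best neighbor $F'$, possibly $F$ itself. A step
evaluates $\Phi$ on $n^{O(t)}$ sets. Every test swap drops a center, so the multipliers sum to at most $2k$. As
$\Phi(F')-\Phi(F)\le0$, inequality~\eqref{eq:total} gives $2k\big(\Phi(F')-\Phi(F)\big)\le B-\Phi(F)$, that is,
$$\Phi(F')-B\ \le\ \Big(1-\frac1{2k}\Big)\big(\Phi(F)-B\big).$$
For rational input, let $K$ be a common denominator, of polynomial bit length, of all the numbers $w_u\,d(u,v)$ and
$\rho\, d(u,v)$. After $\lceil2k\ln(1+tK\,\Phi(F_0))\rceil$ steps we have $\Phi(F)-B<\frac1{tK}$. This difference is an
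integer multiple of $\frac1{tK}$, so $\Phi(F)\le B$. The number of steps is polynomial and does not depend on $F^*$ or
$M^*$. This completes the proof of Theorem~\ref{th:ls}.

\begin{thebibliography}{10}

\bibitem{Arya}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
\newblock Local search heuristics for $k$-median and facility location problems.
\newblock {\em SIAM J. Comput.}, 33(3):544--562, 2004.

\bibitem{Buhai}
R.-D. Buhai, V.~Cohen-Addad, H.~Fleischmann, A.~Gupta, A.~Jub\'es Monforte, M.~R. Pittu, M.~Stouras, O.~Svensson, and
L.~Vogl.
\newblock A better-than-2 approximation for $k$-median, Parts I and II.
\newblock arXiv:2610.18144 and arXiv:2610.17172, 2026.

\bibitem{CGLSS}
V.~Cohen-Addad, F.~Grandoni, E.~Lee, C.~Schwiegelshohn, and O.~Svensson.
\newblock A $(2+\varepsilon)$-approximation algorithm for metric $k$-median.
\newblock arXiv:2503.10972, 2025.

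\bibitem{GN}
I.~L. G{\o}rtz and V.~Nagarajan.
\newblock Locating depots for capacitated vehicle routing.
\newblock arXiv:1103.0985, 2011. Journal version: {\em Networks}, 68(2):94--103, 2016.

\bibitem{GT08}
A.~Gupta and K.~Tangwongsan.
\newblock Simpler analyses of local search algorithms for facility location.
\newblock arXiv:0809.2554, 2008.

\bibitem{HK85}
M.~Haimovich and A.~H.~G. Rinnooy Kan.
\newblock Bounds and heuristics for capacitated routing problems.
\newblock {\em Mathematics of Operations Research}, 10(4):527--542, 1985.

\bibitem{HKM}
T.~Harks, F.~G. K\"onig, and J.~Matuschke.
\newblock Approximation algorithms for capacitated location routing.
\newblock {\em Transportation Science}, 47(1):3--22, 2013.

\bibitem{LS90}
C.~Li and D.~Simchi-Levi.
\newblock Worst-case analysis of heuristics for multidepot capacitated vehicle routing problems.
\newblock {\em ORSA Journal on Computing}, 2(1):64--73, 1990.

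\bibitem{Swamy}
C.~Swamy.
\newblock Improved approximation algorithms for matroid and knapsack median problems and applications.
\newblock In {\em APPROX}, 2014. arXiv:1310.7834.

\bibitem{ZXW}
J.~Zhao, M.~Xiao, and S.~Wang.
\newblock Enhanced approximation algorithms for the capacitated location routing problem.
\newblock arXiv:2503.12502, 2025.

\end{thebibliography}

\end{document}
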